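\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.4ex}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tw}{tw}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\bf Optimally Short Paths in the\\ Planar Graph Product Structure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hendrey and Wood proved that for each $\epsilon\in(0,\frac12)$, every $n$-vertex planar graph $G$ is contained in $H\boxtimes P\boxtimes K_{O(1/\epsilon)}$, where $H$ is planar with treewidth at most $3$, and $P$ is a path with $O(\frac1\epsilon(\tw(G)+1)^{1-\epsilon}n^\epsilon)$ vertices. We give a short proof of a stronger theorem: $G$ is contained in $H\boxtimes P\boxtimes K_9$, where $H$ is planar with treewidth at most $3$, and $P$ has at most $2\tw(G)+3$ vertices. For every planar graph, this bound on $P$ is optimal up to a constant factor. It settles an open problem of Hendrey and Wood, and a question of Dujmovi\'c, Morin, Wood and Worley. The proof follows the usual tripod construction, except that the layering is recomputed and folded in half at each step.
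\end{abstract}

\section{Introduction}\label{sec:intro}

Many problems about planar graphs can be solved by first embedding the graph in a product of a path and a graph of small treewidth. This paper is about the length of that path.

The \defn{strong product} $A\boxtimes B$ of graphs $A$ and $B$ is the graph on $V(A)\times V(B)$ in which distinct vertices $(v,x)$ and $(w,y)$ are adjacent whenever $v,w$ are equal or adjacent in $A$, and $x,y$ are equal or adjacent in $B$. We say that $G$ is \defn{contained} in $G'$ if $G'$ has a subgraph isomorphic to $G$, and we write $\tw(G)$ for the treewidth of $G$. Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood proved the following Planar Graph Product Structure Theorem.

\begin{thm}[\cite{DJMMUW20}]\label{PGPST}
Every planar graph is contained in $H\boxtimes P\boxtimes K_3$, where $H$ is a planar graph with $\tw(H)\leq 3$ and $P$ is a path.
\end{thm}

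Its applications include queue layouts~\cite{DJMMUW20}, nonrepetitive colourings~\cite{DEJWW20} and adjacency labelling~\cite{DEGJMM21}. The standard proof gives $P$ one vertex for each layer of a breadth-first search, and there may be linearly many layers. In the other direction, replacing each vertex in each bag by its copies shows that
\begin{equation}\label{ProductTreewidth}
\tw(H\boxtimes P\boxtimes K_c)+1\leq c\,(\tw(H)+1)\,|V(P)|.
\end{equation}
So if $c$ and $\tw(H)$ are bounded, then a product containing $G$ has $|V(P)|\in\Omega(\tw(G))$. Hendrey and Wood came within a factor $O(\frac1\epsilon n^\epsilon)$ of this lower bound.

\begin{thm}[{\cite[Theorem~3]{HW25}}]\label{HW}
Let $\epsilon\in(0,\frac12)$, and let $G$ be a planar graph with $n\geq1$ vertices. Then $G$ is contained in $H\boxtimes P\boxtimes K_c$, where $H$ is a planar graph with $\tw(H)\leq3$, $P$ is a path,
\[
|V(P)|\leq(\tfrac9\epsilon+15)(\tw(G)+1)^{1-\epsilon}n^\epsilon
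\qquad\text{and}\qquad c\leq 24+\tfrac8\epsilon.
\]
\end{thm}

We give a simpler proof, which also removes the dependence on $n$ and $\epsilon$.

\begin{thm}\label{Main}
Every planar graph $G$ is contained in $H\boxtimes P\boxtimes K_9$, where $H$ is a planar graph with $\tw(H)\leq3$, and $P$ is a path with $|V(P)|\leq 2\tw(G)+3$.
\end{thm}

Theorem~\ref{Main} implies Theorem~\ref{HW} with its stated constants. Indeed, $9\leq24+\frac8\epsilon$, and since $n\geq\tw(G)+1$, the bound on $|V(P)|$ in Theorem~\ref{HW} is at least $33(\tw(G)+1)$.

An $n$-vertex planar graph has treewidth at most $2\sqrt{3n}-1$ (see \cite[Lemma~10 and Theorem~12]{DMW17}). Together with \eqref{ProductTreewidth}, this gives the following.

\begin{cor}\label{Consequences}
If $G$ has $n\geq 1$ vertices, then the product in Theorem~\ref{Main} satisfies
\[
|V(P)|\leq 8\sqrt n\qquad\text{and}\qquad \tw(H\boxtimes P\boxtimes K_9)\leq72\tw(G)+107.
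\]
\end{cor}

The first open problem in \cite{HW25} asks for a path of length $O(\sqrt n)$ or $O(\tw(G))$, and we obtain both. Dujmovi\'c, Morin, Wood and Worley~\cite{DMWW} asked whether every planar graph $G$ is contained in a product of a bounded-treewidth graph and a path that has treewidth $O(\tw(G))$. This was proved in \cite{HW25} up to a factor $O(\log^2n)$. Since $\tw(H\boxtimes K_9)\leq35$, Corollary~\ref{Consequences} shows that the answer is yes.

Here is an outline of the proof. Let $k:=\tw(G)+1$, and assume that $G$ is a triangulation. We partition $G$ into connected parts, one at a time, and give each vertex a layer in $\{0,\dots,2k\}$. The layer of a vertex becomes permanent only when the vertex joins a part. To find the next part, we extend the permanent values to the rest of $G$ so that they rise as quickly as possible. Sperner's Lemma then gives a tripod whose legs descend to the neighbouring parts. If the tripod stays at or below height $4k$, then we take it as the next part. Otherwise its legs pass through a connected separator with at most $k$ vertices, and we shorten the tripod by redirecting the legs to one vertex of this separator. In both cases we finish by reflecting the heights above $2k$ back down, which restores the range $\{0,\dots,2k\}$ for the next step.

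Several ingredients come from earlier work. Tripods and this use of Sperner's Lemma are from \cite{DJMMUW20}, which builds on work of Pilipczuk and Siebertz~\cite{PS21}. Choosing each part to be adjacent to all the parts around it is the chordal partition method of \cite{RS98,HOQRS17}. Our extension formula is McShane's~\cite{McShane34}. From Hendrey and Wood~\cite{HW25} we take the reduction to triangulations, the bramble behind Lemma~\ref{SmallSeparator}, and the idea of measuring distance from new roots with prescribed heights.

The difference is that \cite{HW25} constructs a single layering and spanning tree before any part is chosen, so all the roots have to be coordinated. That takes a tree-partition of small weak diameter and a multi-scale selection of paths in its tree, and the selection is the source of the factor $n^\epsilon$. The result is then turned into a layered tree-decomposition, and into a product by a theorem of Illingworth, Scott and Wood~\cite{ISW22}. Because we fold and start afresh at each step, we handle only one root at a time and need none of these stages. Beyond textbook facts, our proof of Theorem~\ref{Main} quotes only Lemma~\ref{Triangulate} below, which is also used in \cite{HW25}.

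\section{Tree-decompositions}\label{sec:td}

Graphs are finite and simple. A set $X\subseteq V(G)$ is \defn{connected} if it is non-empty and $G[X]$ is connected. Let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Two disjoint sets are \defn{adjacent} if some edge joins them. We identify paths and components with their vertex-sets when convenient.

A \defn{tree-decomposition} of $G$ assigns a \defn{bag} $B_x\subseteq V(G)$ to each node $x$ of a tree, so that the ends of each edge lie in a common bag, and the nodes whose bags contain any given vertex form a non-empty subtree. The \defn{treewidth} $\tw(G)$ is the least $w$ such that $G$ has a tree-decomposition whose bags have size at most $w+1$. We use two standard facts (see \cite[Chapter~12]{Diestel}).
\begin{enumerate}[(T1)]
\item If a family of connected sets in $G$ is pairwise intersecting, then every tree-decomposition of $G$ has a bag that meets them all. This is the Helly property for subtrees of a tree.
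\item If $V(H)$ can be ordered so that the earlier neighbours of each vertex form a clique of size at most $3$, then $\tw(H)\leq3$.
\end{enumerate}

A \defn{triangulation} is a plane graph in which every face is bounded by a triangle. We need the following result of Biedl and Ruiz Vel\'azquez.

\begin{lem}[{\cite[Lemma~1]{BV13}}]\label{Triangulate}
Every planar graph of treewidth at least $3$ is a spanning subgraph of a triangulation with the same treewidth.
\end{lem}

\section{Products, partitions and layerings}\label{sec:products}

A \defn{layering} of $G$ is a function $\ell:V(G)\to\mathbb Z$ such that $|\ell(v)-\ell(w)|\leq1$ for each edge $vw$. Equivalently, $|\ell(v)-\ell(w)|\leq\dist(v,w)$ for all vertices $v,w$. The sets $\ell^{-1}(j)$ are its \defn{layers}. The pointwise minimum and maximum of layerings are layerings.

The next lemma supplies one part of our partition. It is proved in Section~\ref{sec:folding}.

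\begin{lem}\label{Step}
Let $G$ be a triangulation with $\tw(G)<k$ for some integer $k$, and let $\ell:V(G)\to\{0,\dots,2k\}$ be a layering. Let $U$ be a connected set, and let $R$ be a component of $G-U$. Let $A_1,\dots,A_m$, where $1\leq m\leq3$, be disjoint, pairwise adjacent, connected subsets of $U$, each adjacent to $R$, whose union contains $N(R)$. Then there is a connected set $Y\subseteq R$ and a layering $\ell':V(G)\to\{0,\dots,2k\}$ such that:
\begin{itemize}
\item $Y$ is adjacent to each of $A_1,\dots,A_m$,
\item $\ell'$ agrees with $\ell$ on $U$, and
\item each layer of $\ell'$ contains at most $9$ vertices of $Y$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{Main}, assuming Lemma~\ref{Step}]
If $\tw(G)\leq3$, then take $H:=G$ and $P:=K_1$. Otherwise, by Lemma~\ref{Triangulate}, we may assume that $G$ is a triangulation. Let $k:=\tw(G)+1$. We maintain disjoint connected sets $Y_1,\dots,Y_t$, called \defn{parts}, with connected union $U$, and a layering $\ell:V(G)\to\{0,\dots,2k\}$, such that:
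\begin{enumerate}[(a)]
\item each part has at most $9$ vertices in each layer;
\item each part is adjacent to at most three earlier parts, and these are pairwise adjacent;
\item for each component of $G-U$, the parts adjacent to it are pairwise adjacent.
\end{enumerate}
Begin with one part consisting of a single vertex, and with $\ell$ identically $0$.

Suppose that $G-U$ has a component $R$, and let $A_1,\dots,A_m$ be the parts adjacent to $R$. Then $m\geq1$ since $G$ is connected, and $m\leq3$ by (c), since $G$ has no $K_5$ minor. Apply Lemma~\ref{Step}, let $Y_{t+1}:=Y$, and replace $\ell$ by $\ell'$. The union of the parts is still connected. Property (a) holds because the values on $U$ are unchanged. Property (b) holds because the earlier parts adjacent to $Y$ are exactly $A_1,\dots,A_m$. For (c), the components of $G-U$ other than $R$ are unaffected, and a component inside $R$ can only be adjacent to $A_1,\dots,A_m,Y$, which are pairwise adjacent.

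Eventually $U=V(G)$. Let $H$ be obtained from $G$ by contracting each part to a vertex. Then $H$ is planar, and $\tw(H)\leq3$ by (b) and (T2). Let $P$ be the path $(0,1,\dots,2k)$, which has $2\tw(G)+3$ vertices. By (a), we can label the vertices of $G$ by vertices of $K_9$ so that any two in the same part and the same layer get different labels. Sending each vertex to its part, its layer and its label embeds $G$ in $H\boxtimes P\boxtimes K_9$.
\end{proof}

\section{Triangulations}\label{sec:triangulations}

This section collects the properties of triangulations needed for Lemma~\ref{Step}. Suppose that the vertices of a triangulation are coloured $1$, $2$ and $3$, not necessarily properly. A \defn{$12$-edge} has ends coloured $1$ and $2$. A face is \defn{rainbow} if its vertices have three different colours.

\begin{lem}[Sperner's Lemma]\label{Sperner}
If a cycle has exactly one $12$-edge, then there is a rainbow face on each side of it.
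\end{lem}

\begin{proof}
Count the incidences between $12$-edges and the faces on one side. The $12$-edge on the cycle contributes $1$, and every other $12$-edge contributes $0$ or $2$. So one of these faces has an odd number of $12$-edges, and such a face is rainbow.
\end{proof}

The first consequence locates the centre of a tripod.

\begin{lem}\label{Clique}
Let $G$ be a triangulation in which both $R$ and $V(G)\setminus R$ are connected sets. Let $A_1,\dots,A_m$, where $1\leq m\leq3$, be disjoint, pairwise adjacent, connected subsets of $V(G)\setminus R$, each adjacent to $R$, whose union contains $N(R)$. Give each vertex of $A_i$ colour $i$, and colour $R$ arbitrarily from $\{1,\dots,m\}$. Then some clique $\{x_1,\dots,x_m\}$ meets $R$, where each $x_i$ is in $A_i\cup R$ and has colour $i$.
\end{lem}

\begin{proof}
If $m=1$, take any vertex of $R$. If $m=2$, take a $12$-edge on a path from $A_1$ to $A_2$ whose interior is non-empty and lies in $R$.

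Let $m=3$. Since $G-R$ is connected, we can grow $A_1,A_2,A_3$ into connected sets $W_1,W_2,W_3$ that partition $V(G)\setminus R$. Give each vertex of $W_i$ colour $i$. There is a cycle consisting of one path in each $A_i$ and three edges joining these paths. It has exactly one $12$-edge, so there are two rainbow faces by Lemma~\ref{Sperner}. Suppose that neither has a vertex in $R$. Put a new vertex in each of these faces, adjacent to its three vertices. The resulting graph is planar, but has a $K_{3,3}$ minor with $W_1,W_2,W_3$ on one side, and $R$ and the two new vertices on the other. So some rainbow face $x_1x_2x_3$ meets $R$, where $x_i$ has colour $i$. If $x_i\notin R$, then $x_i\in W_i\cap N(R)\subseteq A_i$.
\end{proof}

For disjoint connected sets $A$ and $B$, an \defn{$AB$-separator} is a set $X\subseteq V(G)\setminus(A\cup B)$ that meets every path from $A$ to $B$. The second consequence of Sperner's Lemma is well known.

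\begin{lem}\label{ConnectedSeparator}
In a triangulation $G$, every minimal $AB$-separator $Z$ is connected.
\end{lem}

\begin{proof}
Since $G$ is connected, $Z\neq\emptyset$. Let $C_A$ and $C_B$ be the components of $G-Z$ containing $A$ and $B$. By minimality, each vertex of $Z$ has a neighbour in both. Let $Z_1$ be a component of $G[Z]$, and suppose that $Z_1\neq Z$. Join a vertex of $Z_1$ to a vertex of $Z\setminus Z_1$ by a path through $C_A$ and by a path through $C_B$. Give $C_A$ colour $1$, give $Z_1$ colour $2$, and give all other vertices colour $3$. The two paths form a cycle with exactly one $12$-edge, so there is a rainbow face. Its vertex of colour $3$ has a neighbour in $C_A$, so it is in $Z$. It also has a neighbour in $Z_1$, so it is in $Z_1$, a contradiction.
\end{proof}

Treewidth enters through the following lemma, whose proof adapts an argument in \cite[Section~4]{HW25}. See Merker, Schneider and Ueckerdt~\cite{MSU26} for a finer description of the separators in optimal tree-decompositions of triangulations.

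\begin{lem}\label{SmallSeparator}
Let $G$ be a triangulation with $\tw(G)<k$ for some integer $k$. If $A$ and $B$ are connected sets with $\dist(A,B)\geq k+2$, then there is a connected $AB$-separator with at most $k$ vertices.
\end{lem}

\begin{proof}
For $j\in\{1,\dots,k+1\}$, the vertices at distance exactly $j$ from $A$ form an $AB$-separator. By Lemma~\ref{ConnectedSeparator}, it contains a connected $AB$-separator $Z_j$. Let $\mathcal Q$ be the family of interiors of those paths from $A$ to $B$ that have no internal vertex in $A\cup B$. Each $Q\in\mathcal Q$ meets every $Z_j$, so the sets $Z_j\cup Q$ are connected and pairwise intersecting. By (T1), some set $X$ of at most $k$ vertices meets them all. Since $Z_1,\dots,Z_{k+1}$ are disjoint, $X$ misses one of them, and so $X$ meets every $Q\in\mathcal Q$. Hence $X\setminus(A\cup B)$ is an $AB$-separator. A minimal $AB$-separator inside it is connected, by Lemma~\ref{ConnectedSeparator}.
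\end{proof}

\section{Folding}\label{sec:folding}

\begin{proof}[Proof of Lemma~\ref{Step}]
Define
\[
h(v):=\min\{\ell(u)+\dist(u,v):u\in U\}.
\]
Then $h$ is a non-negative layering. It agrees with $\ell$ on $U$, because $\ell$ is a layering. Each $v\notin U$ has a neighbour $w$ with $h(w)=h(v)-1$, namely the next vertex on a shortest path from $v$ to a vertex $u$ attaining the minimum. So for each vertex $v$ we can fix a path $Q(v)$ that starts at $v$, along which $h$ drops by $1$ at each step, and that stops on first reaching $U$. For $v\in U$, this path is just $v$.

If $v\in R$, then $Q(v)$ lies in $R$ except for its last vertex, which is in some $A_i$. Give $v$ colour $i$. The set $V(G)\setminus R$ is connected, since $U$ is connected and adjacent to every component of $G-U$. Let $\{x_1,\dots,x_m\}$ be the clique from Lemma~\ref{Clique}, and let $Q_i:=Q(x_i)$. Thus $Q_i$ ends in $A_i$.

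We shall find a connected set $Y\subseteq R$ adjacent to each $A_i$, and a layering $g$ that agrees with $\ell$ on $U$, such that:
\begin{enumerate}
\item[($*$)] $Y$ is covered by at most three paths on each of which $g$ is injective with values in $[0,4k]$, and at most three paths on each of which $g$ is injective with values in $[2k,4k]$.
\end{enumerate}
This suffices. Indeed, fold $g$ at height $2k$ by setting
\[
\ell'(v):=\max\{0,\,\min\{g(v),\,4k-g(v)\}\}.
\]
Then $\ell'$ is a layering with values in $\{0,\dots,2k\}$, and it agrees with $\ell$ on $U$. If $0\leq g(v)\leq4k$ and $\ell'(v)=j$, then $g(v)\in\{j,4k-j\}$. So a layer of $\ell'$ has at most two vertices on each path of the first kind in ($*$), and at most one on each path of the second kind. It therefore contains at most $9$ vertices of $Y$.

\medskip\noindent\textbf{Case 1.} $h(x_i)\leq4k$ for every $i$.

Let $g:=h$ and $Y:=R\cap(Q_1\cup\dots\cup Q_m)$. Then ($*$) holds. The vertices $x_i$ in $R$ form a non-empty clique, so $Y$ is connected. If $x_i\in R$, then the last edge of $Q_i$ joins $Y$ to $A_i$. Otherwise $x_i\in A_i$, and an edge of the clique joins $Y$ to $A_i$.

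\medskip\noindent\textbf{Case 2.} $h(x_i)>4k$ for some $i$.

Since the $x_i$ form a clique, $h(x_i)\geq4k$ for every $i$. Let
\[
A:=\{v\in V(G):h(v)\leq3k-2\}
\quad\text{and}\quad
B:=\{v\in Q_1\cup\dots\cup Q_m:h(v)\geq4k\}.
\]
We have $U\subseteq A$, as $k\geq2$. The set $A$ is connected, since $Q(v)\subseteq A$ for each $v\in A$. The set $B$ is connected, since it consists of initial segments of the paths $Q_i$. As $h$ is a layering, $\dist(A,B)\geq k+2$. By Lemma~\ref{SmallSeparator}, there is a connected $AB$-separator $Z$ with $|Z|\leq k$. Choose $s\in Z$, and define
\[
g(v):=\min\{h(v),\,2k+\dist(s,v)\}
\quad\text{and}\quad
C:=\{v\in V(G):h(v)\geq2k+\dist(s,v)\}.
\]
So $g$ is a layering that equals $2k+\dist(s,\cdot)$ on $C$ and equals $h$ elsewhere. The set $C$ has three properties.
\begin{enumerate}[(i)]
\item $C\cap U=\emptyset$, since $s\notin U$ and $h\leq2k$ on $U$. In particular, $g$ agrees with $\ell$ on $U$.
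\item $Z\subseteq C$, since each $z\in Z$ satisfies $h(z)\geq3k-1$ and $\dist(s,z)\leq k-1$.
\item Every shortest path from a vertex of $C$ to $s$ lies in $C$, since each step along it lowers $\dist(s,\cdot)$ by exactly $1$ and lowers $h$ by at most $1$.
\end{enumerate}

The path $Q_i$ runs from $B$ to $A$, so it contains a vertex of $Z$. This vertex is in $C$ by (ii), and has $h$-value less than $4k$ since it is not in $B$. Let $y_i$ be the last vertex of $Q_i$ in $C$. Then $h(y_i)<4k$, and $y_i\in R$ by (i). Let $Q_i'$ be the subpath of $Q_i$ strictly after $y_i$, and let $S_i$ be a shortest path from $s$ to $y_i$. By (iii) and (i), $S_i$ lies in $C$ and avoids $U$, so $S_i\subseteq R$. Thus $S_i$ followed by $Q_i'$ is a path from $s$ to $A_i$ that lies in $R$ except for its last vertex. Hence
\[
Y:=R\cap\bigcup_{i=1}^m(S_i\cup Q_i')
\]
is connected and adjacent to each $A_i$. On $Q_i'$ we have $g=h$, which is injective with values in $[0,4k]$. On $S_i$ we have $g=2k+\dist(s,\cdot)$, which is injective with values between $2k$ and $g(y_i)\leq h(y_i)<4k$. So ($*$) holds.
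\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Can $K_9$ be replaced by $K_3$ in Theorem~\ref{Main}, with $|V(P)|\in O(\tw(G))$? This would match Theorem~\ref{PGPST}. In our proof, each of the three legs meets a layer up to three times: once on the way up, once after the fold, and once after being redirected.
\item Hendrey and Wood~\cite{HW25} ask for short paths in the product structure theorems for graphs on a fixed surface and for apex-minor-free graphs. Is $|V(P)|\in O(\tw(G))$ attainable for these classes? Folding works in any graph, but the lemmas of Section~\ref{sec:triangulations} rely on planarity.
\end{enumerate}

\end{document}
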